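\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Sp{\mathbb{S}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cD{\mathcal{D}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Roe and quasi-local algebras of spaces without property A}
\author{Claude}
\date{Autonomous unpublished manuscript}

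\begin{document}
\maketitle

\begin{abstract}
\v{S}pakula and Willett used Bott and Dirac morphisms to show that the maximal and reduced Roe algebras of a coarsely embeddable space have the same $K$-theory. We adapt their method to the inclusion of the Roe algebra in the quasi-local algebra, which is proper exactly when property A fails. We prove that this inclusion induces an isomorphism on $K$-theory for homology covers of graphs with large girth, including the box space of Arzhantseva, Guentner and \v{S}pakula. We also prove that it is not surjective on $K_0$ in general. The counterexample has bounded geometry, contains no weakly embedded expander, and serves for both the uniform and the non-uniform algebras.
\end{abstract}

\section{Introduction}

Let $X$ be a metric space of bounded geometry. Its Roe algebra $C^*(X)$ is generated by the locally compact operators of finite propagation. Its quasi-local algebra $C^*_q(X)$ is defined by a weaker condition, due to Roe \cite{Roe}, which arises naturally in the index theory of pseudodifferential operators \cite{Engel}. Ozawa \cite{Ozawa} showed that the two algebras can differ. By work of \v{S}pakula and Zhang \cite{SZ} and of Fu, Li and Zhang \cite{FLZ}, we know precisely when they do.

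\begin{theorem}\label{thm:A}
The inclusion $\iota:C^*(X)\to C^*_q(X)$ is an isomorphism if and only if $X$ has property A. \qed
\end{theorem}

Property A is also the condition under which the maximal Roe algebra coincides with $C^*(X)$ \cite{SW,FLZ}. For that pair of algebras, \v{S}pakula and Willett \cite{SW} showed that less is needed on the level of $K$-theory.

\begin{theorem}\label{thm:SW}
If $X$ coarsely embeds in Hilbert space, then $C^*_{max}(X)\to C^*(X)$ induces an isomorphism on $K$-theory. \qed
\end{theorem}

This paper concerns the corresponding problem for $\iota$: is $\iota_*$ an isomorphism? See \cite{BCZ} and \cite[Question 1.1]{LZZ1}. Bao, Chen and Zhang \cite{BCZ} proved an analogue of Theorem \ref{thm:SW} for an intermediate `strongly quasi-local' algebra, but that algebra has since turned out to equal $C^*(X)$ \cite{FLZ}. Li, Zhang and Zhu \cite{LZZ1} showed that surjectivity on $K_0$ fails for the \emph{uniform} algebras of certain expanders of large girth; the non-uniform case is recorded as open in \cite{FLZ}. We know of no space in the literature for which $\iota_*$ has been shown to be bijective without $\iota$ being so, and none for which it has been shown not to be surjective. Our two main results provide both.

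\begin{theorem}\label{thm:iso}
Let $X$ be a coarse disjoint union of finite graphs with thin walls (Definition \ref{def:thin}). Then $\iota_*:K_*(C^*(X))\to K_*(C^*_q(X))$ is an isomorphism. This applies to the $\Z/m$-homology covers of any sequence of finite connected graphs with bounded degree and girth tending to infinity.
\end{theorem}

\begin{theorem}\label{thm:notonto}
There is a metric space $X$ of bounded geometry, containing no weakly embedded expander, and a surjective homomorphism
\[
\ind:K_0(C^*_q(X))\to\textstyle\prod_N\Z\big/\bigoplus_N\Z
\]
that vanishes on the image of $K_0(C^*(X))$. Moreover, $\ind$ is non-zero on a projection over the uniform quasi-local algebra $C^*_{uq}(X)$. Thus neither $K_0(C^*(X))\to K_0(C^*_q(X))$ nor $K_0(C^*_u(X))\to K_0(C^*_{uq}(X))$ is surjective.
\end{theorem}

The proof of Theorem \ref{thm:SW}, which builds on \cite{HKT,Yu}, has three steps. The Bott morphism twists an operator by a Clifford-valued function concentrated near one point of Hilbert space. The twisting erases the difference between the two algebras. The Dirac morphism then recovers the original class. We follow this route for Theorem \ref{thm:iso}. The difficulty is that a quasi-local operator need not almost commute with a slowly varying matrix-valued function when the matrices are large. We overcome it by switching off the coordinates of the embedding one at a time, instead of rescaling them all at once. Theorem \ref{thm:notonto} exploits the same difficulty. The Bott element of $\R^N$ almost commutes with the Roe algebra uniformly in $N$, and this forces an index to vanish there. On the quasi-local algebra the index survives.

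The paper is arranged as follows. Sections \ref{sec:def} and \ref{sec:ex} contain definitions, examples and questions. Section \ref{sec:part} proves a commutator estimate using random partitions, and constructs such partitions from thin walls. Theorem \ref{thm:iso} is proved in Section \ref{sec:iso}, and Theorem \ref{thm:notonto} in Section \ref{sec:notonto}. One step in the latter may be useful elsewhere: Proposition \ref{prop:heat} controls a function of the Dirac operator on $\R^N$ by the heat kernel, with constants independent of $N$. A probabilistic lemma is postponed to Appendix \ref{app}.

\begin{remark}
Several devices below are borrowed. Working with finite-dimensional Bott elements on a sequence of finite spaces, and `stacking' a long homotopy into a short one, follow \cite[Chapter 12]{WY}. Lemma \ref{lem:pad} is close to estimates in \cite{ST,SZ,LZZ2}. The space in Theorem \ref{thm:notonto} is modelled on the non-embeddable spaces without expanders in \cite{AT,DK}. Averaging over fibres is also used in \cite{OAI}, and spreading a matrix algebra thinly over a large finite set is an idea of Ozawa \cite{Ozawa}.
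\end{remark}

\subsection{Definitions and notation}\label{sec:def}

All balls $B(x,S)$ are closed. A metric space has \emph{bounded geometry} if, for each $S$, the balls of radius $S$ have uniformly bounded cardinality. Subsets $A,A'$ are \emph{$S$-separated} if $d(x,y)>S$ for all $x\in A$ and $y\in A'$. Fix a separable infinite-dimensional Hilbert space $\cH$.

\begin{definition}
Let $T$ be a bounded operator on $\ell^2(X,\cH)$, and put
\[
\kappa_S(T)=\sup\{\|\chi_AT\chi_{A'}\| : A,A'\subseteq X\text{ are $S$-separated}\}.
\]
Then $T$ has \emph{propagation at most $S$} if $\kappa_S(T)=0$, and is \emph{quasi-local} if $\kappa_S(T)\to0$ as $S\to\infty$. It is \emph{locally compact} if $\chi_{\{x\}}T$ and $T\chi_{\{x\}}$ are compact for all $x$. The algebra $C^*(X)$ is the closure of the locally compact operators of finite propagation, and $C^*_q(X)$ is the $C^*$-algebra of locally compact quasi-local operators. Replacing $\cH$ by $\C$ gives $C^*_u(X)$ and $C^*_{uq}(X)$, which we regard as corners of the former algebras.
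\end{definition}

If $\cE$ is a finite-dimensional Hilbert space, then bounded functions $X\to\B(\cE)$ act on $\ell^2(X,\cH)\otimes\cE$ by multiplication. We write $T$ for $T\otimes1$.

\begin{definition}\label{def:thin}
Let $X_n$ be finite connected graphs of uniformly bounded degree, and let $X$ be their coarse disjoint union. Suppose that each $X_n$ comes with a finite family of subsets, called \emph{walls}. A wall \emph{cuts} an edge, or a pair of vertices, if it contains exactly one of the two vertices. We say that $X$ has \emph{thin walls} if there are a constant $k$, numbers $r_n\to\infty$, and a non-decreasing unbounded function $\rho$ such that, for all large $n$:
\begin{enumerate}
\item[(W1)] every edge of $X_n$ is cut by at least one and at most $k$ walls;
\item[(W2)] no wall cuts two different edges within a ball of radius $r_n$;
\item[(W3)] every pair $x,y\in X_n$ is cut by at least $\rho(d(x,y))$ walls.
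\end{enumerate}
\end{definition}

A wall cuts an even number of edges of any cycle. So (W1) and (W2) imply that balls of radius $r_n$ in $X_n$ are trees.

\begin{definition}
An \emph{expander} is a sequence of finite graphs $\Gamma_n$ with bounded degree, $|\Gamma_n|\to\infty$, and Cheeger constants bounded away from zero. A \emph{weak embedding} of it in $X$ is a sequence of uniformly Lipschitz maps $\phi_n:\Gamma_n\to X$ with $\sup_x|\phi_n^{-1}(x)|/|\Gamma_n|\to0$.
\end{definition}

\begin{notation}\label{not:bott}
For even $m$, let $\Sp=\Sp_+\oplus\Sp_-$ be the spinor space of $\R^m$, with grading operator $\gamma$. Clifford multiplication $c(v)$ is odd and self-adjoint, with $c(v)^2=|v|^2$. The \emph{Bott projection} is
\[
\beta(v)=\tfrac12\big(1+\cos(\pi|v|)\gamma+\sin(\pi|v|)c(v/|v|)\big)\qquad(|v|\le1),
\]
extended by $\beta_\infty=\frac12(1-\gamma)$ for $|v|\geq1$. The class $[\beta]-[\beta_\infty]$ generates $K_0(C_0(\R^m))$. The map $\beta$ is $2$-Lipschitz for every $m$, because $v\mapsto(\cos(\pi|v|),\sin(\pi|v|)v/|v|)$ is $\pi$-Lipschitz and $(s,y)\mapsto s\gamma+c(y)$ is isometric.
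\end{notation}

\subsection{Examples and questions}\label{sec:ex}

\begin{example}\label{ex:cover}
Let $G_n$ be finite connected graphs of bounded degree whose girths $g_n$ tend to infinity, and let $m\ge2$. Orient the edges and choose a base vertex $o$. The vertices of the \emph{$\Z/m$-homology cover} $X_n$ are the pairs $(v,a)$, where $v\in G_n$ and $a$ is a $1$-chain modulo $m$ with $\partial a=v-o$. For each edge $e$ from $v$ to $v'$, the vertex $(v,a)$ is joined to $(v',a+e)$. As walls we take the sets $\{a(e)=j\}$, for edges $e$ and $j\in\Z/m$.

Each edge is cut by two walls. The edges cut by a given wall all lie over one edge of $G_n$, so (W2) holds for $r_n<g_n/2$. Suppose that $(v,a)$ and $(v',a')$ are cut by $t<g_n$ walls. Then $a'-a$ is supported on a forest with at most $t$ edges, so it is the chain of a path from $v$ to $v'$. Lifting this path shows that the two vertices are at distance at most $t$. Since $g_n\to\infty$ and each $X_n$ is finite, (W3) follows. These wall structures come from \cite{AGS,Khukhro}.

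If all degrees are at least three, then $X$ does not have property A \cite{Willett}. This includes the box space of the free group constructed in \cite{AGS}. For such $X$, neither of the maps
\[
C^*_{max}(X)\to C^*(X)\to C^*_q(X)
\]
is an isomorphism \cite{FLZ}, yet both induce isomorphisms on $K$-theory by Theorems \ref{thm:SW} and \ref{thm:iso}.
\end{example}

Our results leave the following questions unanswered.
\begin{enumerate}
\item Is $\iota_*$ an isomorphism for \emph{every} coarsely embeddable space? Our proof needs thin walls, and Theorem \ref{thm:notonto} shows that the absence of expanders is not enough.
\item Does Theorem \ref{thm:iso} hold for the uniform algebras? Our proof uses matrices of unbounded size.
\end{enumerate}

\section{Random partitions and thin walls}\label{sec:part}

A random partition $\cP$ of a metric space is \emph{$(S,\delta)$-padded} if each ball $B(x,S)$ lies in a single piece with probability at least $1-\delta$. We write $T_\cP=\sum_{P\in\cP}\chi_PT\chi_P$. Expectations of operators are taken in the weak topology.

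\begin{lemma}\label{lem:pad}
Let $\cP$ be an $(S,\delta)$-padded random partition of a bounded geometry space $Y$, and let $T$ be a bounded operator on $\ell^2(Y,\cH)$. Then
\begin{equation}\label{eq:pinch}
\|T-\E T_\cP\|\le4\kappa_S(T)+4\sqrt\delta\,\|T\|.
\end{equation}
Suppose also that $g:Y\to\B(\cE)$ has norm at most one, and that $\|g(x)-g(y)\|\le\eta$ whenever $x$ and $y$ share a piece. Then
\begin{equation}\label{eq:comm}
\|[T,g]\|\le8\kappa_S(T)+(8\sqrt\delta+2\eta)\|T\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the union of a random set of pieces, each kept independently with probability $1/2$. Comparing matrix entries gives $T-\E T_\cP=4\E[\chi_AT\chi_{A^c}]$. Let $\partial$ be the set of points of $A^c$ within distance $S$ of a point of $A$. Then $\|\chi_AT\chi_{A^c\setminus\partial}\|\le\kappa_S(T)$. Each point lies in $\partial$ with probability at most $\delta$, so for every vector $\xi$,
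\[
\|\E[\chi_AT\chi_\partial]\xi\|\le\|T\|\,(\E\|\chi_\partial\xi\|^2)^{1/2}\le\sqrt\delta\,\|T\|\|\xi\|.
\]
This proves \eqref{eq:pinch}. On each piece $g$ is within $\eta$ of a constant, so $\|[T_\cP,g]\|\le2\eta\|T\|$, and \eqref{eq:comm} follows.
\end{proof}

The next statement is known \cite{ST}; we include the short deduction.

\begin{corollary}\label{cor:higson}
Let $T\in C^*_q(Y)$. Let $f:Y\to\C$ be a bounded function whose oscillation on $B(x,S)$ tends to zero as $x\to\infty$, for each $S$. Then $[T,f]$ is compact.
\end{corollary}

\begin{proof}
We may assume that $f$ is real and $|f|\le1$. Given $S,\delta,\eta$, remove a finite set so that $f$ has oscillation at most $\delta\eta$ on all remaining $S$-balls. Compressing to what is left changes $T$ by a compact operator. Pull back under $f$ a randomly translated partition of $\R$ into intervals of length $\eta$, and apply \eqref{eq:comm}.
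\end{proof}

For the rest of this section $X=\bigsqcup X_n$ has thin walls. If $I$ is a subfamily of the walls of $X_n$, let $d_I(x,y)$ be the number of walls in $I$ that cut the pair $x,y$. Note that $d_I\le kd$. The important feature of the following result is that $R$ does not depend on $M$.

\begin{proposition}\label{prop:walls}
For all $S\geq1$ and $\delta>0$ there is $R$ with the following property. For every $M$ and all sufficiently large $n$, every subfamily $I$ of the walls of $X_n$, and every $x_0\in X_n$, there is an $(S,\delta)$-padded random partition of $X_n$ in which each piece either has $d_I$-diameter at most $R$ or is disjoint from $\{x:d_I(x,x_0)\le M\}$.
\end{proposition}

\begin{proof}
Choose $\ell\ge12kS/\delta$ and put $R=2k\ell$. Given $M$, choose $\ell'\geq4S(M+\ell+kS)/\delta$ and an integer $s>2(S+\ell')$. Take $n$ so large that $r_n\ge2s$.

Let $\Delta(x)$ be the set of walls in $I$ that cut the pair $x,x_0$. For $i\in I$, let $h_i(x)$ be the distance from $x$ to $\{y:i\notin\Delta(y)\}$. Choose independent uniform random variables
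\[
\mu\in[M,M+\ell],\qquad\tau\in[S,S+\ell'],\qquad\sigma\in[0,\ell],\qquad\theta\in[0,\ell].
\]
Divide $\Delta(x)$ into the far walls $\Phi(x)=\{i:h_i(x)>\tau\}$ and the near walls $\Psi(x)=\Delta(x)\setminus\Phi(x)$.

The set $\{x:|\Delta(x)|>\mu\}$ is one piece of our partition. Divide its complement into classes according to the value of $\Phi$. In each class, the points with $|\Psi(x)|\le\sigma$ form one piece, of $d_I$-diameter at most $2\ell$. Let $Z$ be the rest of the class, regarded as an induced subgraph. Thus $\Phi$ is constant on $Z$, and $\Psi$ is nowhere empty on $Z$.

We claim that every component of $Z$ is a tree. It suffices to show that the component of $x$ lies in the tree $B(x,2s)$. If not, follow a path in $Z$ from $x$ until it first reaches a point $y$ at distance $2s$. This path lies in a tree, so it contains the geodesic from $x$ to $y$. Let $z\in Z$ be the midpoint of that geodesic, and take $i\in\Psi(z)$. By (W2), the wall $i$ cuts at most one edge in $B(z,2s)$. It therefore misses one half of the geodesic; by symmetry, say the half ending at $x$. Then $i\in\Delta(x)$, and as $\Phi(x)=\Phi(z)$ we get $i\in\Psi(x)$. So $i$ cuts an edge in $B(z,\tau)$ and an edge in $B(x,\tau)$. These are disjoint subsets of $B(z,2s)$, which contradicts (W2) and proves the claim.

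Choose a root in each component of $Z$. Delete the edges whose endpoints have depths in different intervals $[\theta+j\ell,\theta+(j+1)\ell)$, $j\in\Z$. The resulting subtrees are the remaining pieces. They have diameter at most $2\ell$, hence $d_I$-diameter at most $R$.

It remains to check the padding at a point $x$. If $|\Delta(x)|>M+\ell+kS$, then $B(x,S)$ always lies in the first piece. Otherwise, consider the following events:
\begin{itemize}
\item $\mu$ is within $kS$ of $|\Delta(x)|$;
\item $\tau$ is within $S$ of $h_i(x)$ for some $i\in\Delta(x)$;
\item $\sigma$ is within $kS$ of $|\Psi(x)|$;
\item $x$ lies in one of the sets $Z$, and its depth is within $S$ of $\theta+\ell\Z$.
\end{itemize}
The second has probability at most $\delta/2$, and each of the others at most $2kS/\ell\le\delta/6$. If the second does not occur, then $\Phi$ is constant on $B(x,S)$; here we use that $h_i\le S\le\tau$ on this ball for $i\notin\Delta(x)$. If none occurs, then the connected set $B(x,S)$ is not divided at any stage.
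\end{proof}

\section{Proof of Theorem \ref{thm:iso}}\label{sec:iso}

Throughout this section $X=\bigsqcup X_n$ has thin walls. The last sentence of the theorem was checked in Example \ref{ex:cover}.

\subsection{Sequence algebras}

Let $\cE=(\cE_n)$ be a sequence of non-zero finite-dimensional Hilbert spaces. Consider bounded sequences $a=(a_n)$ of compact operators on $\ell^2(X_n,\cH)\otimes\cE_n$, modulo sequences that tend to zero in norm. Let $\cQ(\cE)$ be the $C^*$-algebra of those with $\lim_S\limsup_n\kappa_S(a_n)=0$. Let $\cR(\cE)\subseteq\cQ(\cE)$ be the closure of those with uniformly bounded propagation. We omit $\cE$ when $\cE_n=\C$, and we write $\cD$ in statements that apply to both $\cR$ and $\cQ$.

Apply \eqref{eq:pinch}, with $\delta=0$, to the partition of a tail of $X$ into the sets $X_n$. It shows that every element of $C^*_q(X)$ is block diagonal modulo compact operators. Hence $C^*(X)/\K=\cR$ and $C^*_q(X)/\K=\cQ$. By the five lemma, it is enough to prove that $K_*(\cR)\to K_*(\cQ)$ is an isomorphism.

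Bounded sequences of functions $X_n\to\B(\cE_n)$ are multipliers of $\cD(\cE)$. Unitaries $\cH\otimes\cE_n\to\cH$ give an isomorphism $\cD(\cE)\cong\cD$. More generally, isometries $\cH\otimes\cE_n\to\cH$ give a homomorphism $\cD(\cE)\to\cD$. Its effect on $K$-theory is independent of the choices, since any two such homomorphisms are conjugate by a partial isometry in the multiplier algebra. We use this to identify $K_*(\cD(\cE))$ with $K_*(\cD)$. Block sums then correspond to addition, and tensoring with a sequence of rank one projections induces the identity. The same holds for $C_0(\R,\cD(\cE))$.

\subsection{The Bott and Dirac morphisms}

We need the Dirac morphism in the following finite-dimensional form. Write $S^m=\R^m\cup\{\infty\}$, and use the same letter for a completely positive map and its amplifications.

\begin{lemma}\label{lem:dirac}
Let $m$ be even. Let $\mathcal F$ be a compact set of projections in $C(S^m)\otimes\B(\Sp)$, all equal to $\beta_\infty$ at infinity, and let $b\in\mathcal F$ be homotopic to $\beta$. Then there are a finite-dimensional Hilbert space $\cE'$ and a unital completely positive map $\alpha:C(S^m)\to\B(\cE')$ such that:
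\begin{itemize}
\item $\|\alpha(b')^2-\alpha(b')\|\le1/12$ for all $b'\in\mathcal F$;
\item the spectral projection of $\alpha(b)$ for $[1/2,1]$ has rank one more than that of $1\otimes\beta_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
There is an asymptotic morphism from $C_0(\R^m)$ to $\K$ that sends $[\beta]-[\beta_\infty]$ to $1\in K_0(\K)$; this is the analytic form of Bott periodicity (see \cite{Higson}, or \cite[II.5 and II.B]{Connes}). By the Choi--Effros lifting theorem \cite{CE}, we may take it to consist of completely positive contractions. Unitise it, and fix a large value of the parameter. Both conclusions then hold with room to spare, the second in terms of $K_0(\K)$. The images of the elements $b'-\beta_\infty$ form a compact set of compact operators. Compress by a finite rank projection that almost fixes this set.
\end{proof}

The next proposition combines the two morphisms. Its last part takes the place of the equality of the twisted Roe algebras in \cite[Section 3]{SW}.

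\begin{proposition}\label{prop:path}
Let $\mathcal C\subseteq\cQ$ be a compact set of elements of norm at most $2$. There are finite-dimensional Hilbert spaces $\cE_n$, projections $e_n\in\B(\cE_n)$, and continuous paths $(q_n^t)_{t\in[0,1]}$ of functions from $X_n$ to the positive contractions on $\cE_n$, such that:
\begin{enumerate}
\item $\|(q_n^t)^2-q_n^t\|\le1/12$ for all $n$ and $t$;
\item $\limsup_n\sup_t\|[a_n,q_n^t]\|\le1/12$ for all $a\in\mathcal C$;
\item $q^0_n$ is a constant projection, of rank one more than that of $e_n$;
\item $a(q^1-e)(1+a^*e)$ lies in $\cR(\cE)$ for all $a\in\mathcal C$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use representatives with $\|a_n\|\le2$. By compactness there is $S\geq1$ such that $8\limsup_n\kappa_S(a_n)<1/36$ for all $a\in\mathcal C$. Choose $\delta$ with $16\sqrt\delta\le1/36$. Let $R$ be given by Proposition \ref{prop:walls}, and choose $L$ with $8\sqrt{R+1}/L\le1/36$.

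List the walls of $X_n$ as $H_1,\dots,H_m$, adding empty walls to make $m$ even and positive. For $t\in[0,1]$ define $f^t:X_n\to\R^m$ by
\[
f^t(x)_i=\min\{1,\max\{0,mt-i+1\}\}\,\chi_{H_i}(x).
\]
Thus $f^0=0$, and the coordinates are switched on one after another. If $I$ consists of the first $\lfloor mt\rfloor$ walls, then
\begin{equation}\label{eq:dI}
d_I(x,y)\le|f^t(x)-f^t(y)|^2\le d_I(x,y)+1.
\end{equation}
For $u\in\R^m$, put
\[
b^t_u(x)=\beta\big((u-f^t(x))/L\big).
\]

Fix $u$ and $t$. The function $b^t_u$ equals $\beta_\infty$ outside $Y^t_u=\{x:|u-f^t(x)|<L\}$. If this set contains a point $x_0$, then by \eqref{eq:dI} it lies in $\{x:d_I(x,x_0)\le4L^2\}$. Apply Proposition \ref{prop:walls} with $M=4L^2$. On each piece of the resulting partition, $b_u^t$ has oscillation at most $2\sqrt{R+1}/L$. So \eqref{eq:comm} gives
\begin{equation}\label{eq:bottcomm}
\limsup_n\sup_{u,t}\|[a_n,b^t_u]\|\le1/12\qquad(a\in\mathcal C).
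\end{equation}

For each $n$, apply Lemma \ref{lem:dirac} to the compact family of projections $u\mapsto b^t_u(x)$, where $t\in[0,1]$ and $x\in X_n$, taking $b(u)=\beta(u/L)$. Put
\[
\cE_n=\cE'\otimes\Sp,\qquad e_n=1\otimes\beta_\infty,\qquad q^t_n(x)=\alpha\big(u\mapsto b^t_u(x)\big).
\]
Then (1) holds. Since $\alpha$ is completely contractive, (2) follows from \eqref{eq:bottcomm}. The function $q^0_n$ is constant. Prepend the straight line to it from its spectral projection, and reparametrise. This gives (3), and preserves (1) and (2).

For (4), consider the continuous function on $S^m$ given by
\[
z_n(u)=a_n(b^1_u-\beta_\infty)(1+a_n^*\beta_\infty).
\]
Two points of $Y^1_u$ are cut by fewer than $4L^2$ walls. By (W3), the diameter of $Y_u^1$ is therefore at most some $R_0$, independent of $u$ and of large $n$. Given $S'$, compress $z_n(u)$ to the $S'$-neighbourhood of $Y^1_u$. This changes it by at most $5\kappa_{S'}(a_n)$, and yields an operator of propagation at most $R_0+2S'$. Using a partition of unity on $S^m$, we can thus approximate $z_n$ within $5\kappa_{S'}(a_n)+1/n$ by a finite sum $\sum\phi_i\otimes T_i$, where $\phi_i\in C(S^m)$ and each $T_i$ has that propagation bound. Applying $\alpha$ keeps the propagation bound and does not increase the error. Since $\alpha(z_n)=a_n(q^1_n-e_n)(1+a_n^*e_n)$, letting $S'\to\infty$ proves (4).
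\end{proof}

\subsection{$K$-theory computations}

Let $\mathcal U\subseteq1+\cQ$ be a compact set of unitaries, and apply Proposition \ref{prop:path} to $\mathcal C=\mathcal U-1$. For $w=1+a\in\mathcal U$ and a multiplier $q$ given by a bounded sequence of functions, write $w_q=1+aq$.

Suppose that $q$ is a positive contraction with $\|q^2-q\|\le1/12$ and $\|[a,q]\|\le1/12$. Since $a+a^*+aa^*=0$,
\[
(1+aq)(1+a^*q)-1=aa^*(q^2-q)+a[q,a^*]q.
\]
This has norm at most $1/2$, and the same is true with $a$ and $a^*$ interchanged. So $w_q$ is invertible, with $\|w_q^{-1}\|\le6$. Note that $w_e$ is unitary. Define
\[
w^\sharp=w_{q^1}w_e^*=1+a(q^1-e)(1+a^*e).
\]
By part (4) of Proposition \ref{prop:path}, $w\mapsto w^\sharp$ is a continuous map from $\mathcal U$ to the invertible elements of $1+\cR(\cE)$. It sends $1$ to $1$.

\begin{lemma}\label{lem:sharp}
Let $j\in\{0,1\}$, and let $w\in1+C_0(\R^j,\cD)$ take its values in $\mathcal U$. Then $[w^\sharp]=[w]$ in $K_1(C_0(\R^j,\cD))$.
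\end{lemma}

\begin{proof}
By part (3) of Proposition \ref{prop:path}, $[w_{q^0}]=[w_e]+[w]$. So it suffices to prove that $[w_{q^0}]=[w_{q^1}]$.

The paths $q_n^t$ need not be equicontinuous, so we stack them. For each $n$ choose $0=t_0<\dots<t_l=1$, with $l\geq2$ depending on $n$, such that $\|q_n^{t_i}-q_n^{t_{i+1}}\|\le1/13$. Put
\[
q'_n=\bigoplus_{i=0}^{l-1}q_n^{t_i},\qquad q''_n=\bigoplus_{i=1}^{l}q_n^{t_i},\qquad q'''_n=\bigoplus_{i=1}^{l-1}q_n^{t_i}.
\]
These satisfy the estimates in parts (1) and (2). Hence $w_{q'}$, $w_{q''}$ and $w_{q'''}$ are invertible, with inverses of norm at most $6$. As $\|w_{q'}-w_{q''}\|\le2/13<1/6$, the first two have the same class. Therefore
\[
[w_{q^0}]+[w_{q'''}]=[w_{q'}]=[w_{q''}]=[w_{q'''}]+[w_{q^1}].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
We show that $K_1(C_0(\R^j,\cR))\to K_1(C_0(\R^j,\cQ))$ is bijective for $j=0,1$. Matrix amplifications can be absorbed into $\cH$, so we ignore them.

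Let $w\in1+C_0(\R^j,\cQ)$ be unitary, and let $\mathcal U$ be the closure of its range. Then $[w]=[w^\sharp]$ by Lemma \ref{lem:sharp}, and $w^\sharp$ takes values in $1+\cR(\cE)$. This proves surjectivity.

Now let $(w_s)_{s\in[0,1]}$ be a path of unitaries in $1+C_0(\R^j,\cQ)$, with $w_0\in1+C_0(\R^j,\cR)$ and $w_1=1$. Let $\mathcal U$ be the closure of the union of their ranges. Then $(w_s^\sharp)$ joins $w_0^\sharp$ to $1$ through invertible elements of $1+C_0(\R^j,\cR(\cE))$. Lemma \ref{lem:sharp} for $\cD=\cR$ gives $[w_0]=[w_0^\sharp]=0$. This proves injectivity.
\end{proof}

\section{Proof of Theorem \ref{thm:notonto}}\label{sec:notonto}

Throughout this section $N$ is even, and $\beta$ is the Bott projection of $\R^N$. We build spaces $Y_N$ over $\R^N$ on which $\beta$, used as a \emph{Fourier} multiplier, is quasi-local uniformly in $N$. We then remove from $Y_N$ a large ball that this multiplier hardly sees. Only the quasi-local algebra will have an index around the resulting hole.

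\subsection{The Dirac operator and the heat kernel}

Let $K$ be convolution on $L^2(\R^N)$ by the standard Gaussian measure, so that $K$ has symbol $\exp(-|\xi|^2/2)$. Let $\Pi$ be the projection whose symbol is the indicator function of the unit ball. Let $T_N$ be the operator on $L^2(\R^N,\Sp)$ with symbol $\beta(\xi)-\beta_\infty$. Then $\|T_N\|\le1$ and $T_N=\Pi T_N\Pi$.

\begin{proposition}\label{prop:heat}
For every $\epsilon>0$ there is $\eta>0$ such that, for all $N$ and all measurable $E,E'\subseteq\R^N$,
\[
\|\chi_EK\chi_{E'}\|\le\eta\quad\Longrightarrow\quad\|\chi_ET_N\chi_{E'}\|\le\epsilon.
\]
\end{proposition}

\begin{proof}
Let $D$ be the Dirac operator, with symbol $c(\xi)$. Then $T_N=\phi_0(D)\gamma+\phi_1(D)$ for functions $\phi_0,\phi_1\in C_0(\R)$ that do not depend on $N$. If $F:\R^N\to[0,1]$ is Lipschitz, then $[D,F]=-ic(\nabla F)$, and so $\|[(D\pm i)^{-1},F]\|\le\operatorname{Lip}(F)$. By the Stone--Weierstrass theorem there is $R$, independent of $N$, such that
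\[
\|[T_N,F]\|\le\epsilon/3\quad\text{whenever }\operatorname{Lip}(F)\le1/R.
\]
We enlarge $R$ so that also $2\exp(-R^2)\le(\epsilon/3)^2$.

We may assume that $E$ is not null. Put $u=K\chi_E>0$. We need the following standard gradient bound (compare \cite{BL}). If $\mathbf g$ is a standard Gaussian vector and $|v|=1$, then $\partial_vu(x)=\E[\langle\mathbf g,v\rangle\chi_E(x+\mathbf g)]$. Jensen's inequality gives
\[
\exp(\lambda\,\partial_vu/u)\le\exp(\lambda^2/2)/u\qquad(\lambda>0).
\]
Optimising over $\lambda$ yields $|\nabla u|\le u\sqrt{2\log(1/u)}$. Hence $\sqrt{\log(1/u)}$ is $1$-Lipschitz. So there is a $1/R$-Lipschitz function $F:\R^N\to[0,1]$ that equals $1$ where $u\geq\exp(-R^2)$, and $0$ where $u\le\exp(-4R^2)$. Put
\[
E_1=E\cap\{u<\exp(-R^2)\},\qquad E_2=E'\cap\{u>\exp(-4R^2)\}.
\]
Since $F=1$ on $E\setminus E_1$ and $F=0$ on $E'\setminus E_2$,
\begin{equation}\label{eq:three}
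\|\chi_ET_N\chi_{E'}\|\le\|[T_N,F]\|+\|\chi_{E_1}\Pi\|+\|\chi_{E_2}\Pi\|.
\end{equation}

We have $\Pi\le2K$. The symmetric kernel of $\chi_{E_1}K\chi_{E_1}$ has row integrals at most $\exp(-R^2)$. By the Schur test, $\|\chi_{E_1}\Pi\|^2\le2\exp(-R^2)\le(\epsilon/3)^2$.

To estimate the last term of \eqref{eq:three}, take a unit vector $\psi$ in the range of $\Pi$. Write $\psi=K\phi$ with $\|\phi\|_2\le2$, and put $g=\chi_{E'}|\psi|$. Nelson's hypercontractivity theorem \cite{Nelson} says that the Ornstein--Uhlenbeck operator with correlation $1/\sqrt2$ is a contraction from Gaussian $L^2$ to Gaussian $L^3$. Applied to the function $y\mapsto|\phi|(x+\sqrt2y)$, for each $x$, it gives the pointwise inequality
\[
K(g^3)\le K\big((K|\phi|)^3\big)\le\big(K^2(|\phi|^2)\big)^{3/2}.
\]
The Cauchy--Schwarz and H\"older inequalities now give
\begin{align*}
\exp(-4R^2)\int_{E_2}|\psi|^2&\le\int g^2\,K\chi_E=\int_EK(g^2)\le\int_E(Kg)^{1/2}\big(K(g^3)\big)^{1/2}\\
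&\le\|\chi_EKg\|_2^{1/2}\,\|\phi\|_2^{3/2}\le3\eta^{1/2}.
\end{align*}
So $\|\chi_{E_2}\Pi\|\le\epsilon/3$ once $\eta$ is small enough in terms of $R$ and $\epsilon$.
\end{proof}

We transfer this to the lattice $\Lambda=N^{-1}\Z^N$. Let $J:\ell^2(\Lambda)\to L^2(\R^N)$ be the natural isometry onto the functions that are constant on the cubes of side $1/N$ centred at points of $\Lambda$. Then $J^*KJ$ is convolution by a symmetric probability measure on $\Lambda$. This measure is the law of a random vector within $N^{-1/2}$ of a standard Gaussian vector. Let $\nu$ be obtained from it by conditioning on $\{|z|\le2\sqrt N\}$, and let $K_\nu$ be convolution by $\nu$. By the law of large numbers the conditioning event has probability tending to one, so $\|K_\nu-J^*KJ\|\to0$. Let $T^\Lambda_N$ be the operator on $\ell^2(\Lambda,\Sp)$ with symbol $\beta(\xi)-\beta_\infty$, for $\xi\in[-\pi N,\pi N]^N$.

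\begin{corollary}\label{cor:lattice}
For every $\epsilon>0$ there is $\eta>0$ such that, for all large $N$ and all $E,E'\subseteq\Lambda$, if $\|\chi_EK_\nu\chi_{E'}\|\le\eta$ then $\|\chi_ET^\Lambda_N\chi_{E'}\|\le\epsilon$.
\end{corollary}

\begin{proof}
The Poincar\'e inequality on cubes gives $\|(1-JJ^*)\psi\|\le N^{-1}\|\nabla\psi\|$. Hence $\|K-JJ^*KJJ^*\|\le2/N$. The symbol of $J^*T_NJ$ is that of $T_N^\Lambda$ multiplied by $\prod_i\operatorname{sinc}^2(\xi_i/2N)$, and this factor is within $N^{-2}$ of $1$ on the unit ball. So $\|J^*T_NJ-T_N^\Lambda\|\le N^{-2}$. Now apply Proposition \ref{prop:heat} to the unions of cubes that correspond to $E$ and $E'$.
\end{proof}

\subsection{The space}

Suppose given a finite set $\Omega$, permutations $\pi_1,\dots,\pi_N$ of $\Omega$, and maps $\omega_1,\dots,\omega_N$ from $\Omega$ to the support of $\nu$. Define permutations of $Y_N=\Omega\times\Lambda$ by
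\[
\sigma_j(v,z)=(\pi_jv,\;z+\omega_j(v)),
\]
and regard them also as unitaries on $\ell^2(\Omega)\otimes\ell^2(\Lambda)$. Write $z:Y_N\to\Lambda$ for the second coordinate, and $P$ for the projection onto the constants in $\ell^2(\Omega)$.

Given an integer $\ell_N\le N$, call $v\in\Omega$ \emph{good} if the following holds for every $\ell\le\ell_N$ and every reduced word $w$ of length $\ell$ in $\sigma_1^{\pm1},\dots,\sigma_{\ell_N}^{\pm1}$:
\begin{equation}\label{eq:good}
|z(wy)-z(y)|\geq\tfrac12\sqrt{\ell N}\qquad\text{for all }y\in\{v\}\times\Lambda.
\end{equation}
The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:random}
There are a constant $C$ and integers $\ell_N\to\infty$ such that these data can be chosen for each $N$, with $|\Omega|$ divisible by $2^{\dim\Sp}$, so that:
\begin{enumerate}
\item[(a)] $\big\|\frac1{2d}\sum_{j=1}^d(\sigma_j+\sigma_j^{-1})-P\otimes K_\nu\big\|\le Cd^{-1/6}$ for $2\le d\le N$;
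\item[(b)] the proportion of good points in $\Omega$ tends to one as $N\to\infty$.
\end{enumerate}
\end{lemma}

Fix such data. Join each $y\in Y_N$ to $\sigma_jy$ by an edge of length $j$. Also join $y$ to $y'$ by an edge of length $N$ whenever $|z(y)-z(y')|\le1/N$. Give $Y_N$ the resulting path metric. The graph is connected and locally finite, and $\Lambda$ acts on it with finitely many orbits. So $z:Y_N\to\R^N$ is a quasi-isometry, with constants depending on $N$. For every $N$ we have
\begin{equation}\label{eq:lip}
|z(y)-z(y')|\le2\sqrt N\,d(y,y').
\end{equation}
A ball of integer radius $r<N$ has at most $(2r+1)^r$ points, so the $Y_N$ have uniformly bounded geometry.

Let
\[
X_N=\{(v,z)\in Y_N : v\text{ is good and }|z|>N^{3/4}\},
\]
with the restricted metric. From now on we discard finitely many $N$ whenever this is convenient. Choose base points $o_N\in X_N$, and let $X=\bigsqcup_NX_N$ with
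\[
d(x,y)=d(x,o_N)+N+N'+d(o_{N'},y)\qquad(x\in X_N,\ y\in X_{N'},\ N\ne N').
\]
Then $X$ has bounded geometry.

\begin{proposition}\label{prop:noexp}
No expander weakly embeds in $X$.
\end{proposition}

\begin{proof}
Define $F:X\to\bigoplus_N\R^N$ by sending $x\in X_N$ to $(z(x)-z(o_N))/\sqrt N$ in the $N$th summand. This map into Hilbert space is $2$-Lipschitz by \eqref{eq:lip}. Let $(\Gamma_n)$ be an expander, and let $\phi_n:\Gamma_n\to X$ be $L$-Lipschitz, with $L$ an integer.

By expansion, there is $\theta>0$ such that any subgraph induced on at least $(1-\theta)|\Gamma_n|$ vertices has a component with at least $|\Gamma_n|/2$ vertices. By the Poincar\'e inequality, there is $t>0$ such that $F\phi_n$ maps at least $(1-\theta)|\Gamma_n|$ vertices into a set of diameter $t$. So $\phi_n$ maps half of $\Gamma_n$ onto a set $A$ that is connected by steps of length at most $L$, and for which $F(A)$ has diameter at most $t$. We show that such sets $A$ have uniformly bounded diameter. By bounded geometry, some fibre of $\phi_n$ then contains a fixed proportion of $\Gamma_n$, so the $\phi_n$ are not a weak embedding.

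Choose an integer $\ell>4t^2$. Choose $N_1>L$ such that $\ell_N\geq\ell+L$ for all $N\ge N_1$. On the union of the $X_N$ with $N<N_1$ the map $F$ is a coarse embedding, which deals with sets $A$ in that union. Any other $A$ lies in a single $X_N$ with $N\geq N_1$. There, each step of length at most $L$ is given by a word of length at most $L$ in $\sigma_1^{\pm1},\dots,\sigma_L^{\pm1}$.

Fix $x\in A$, and suppose that some point of $A$ is not obtained from $x$ by a word of length less than $\ell$ in these letters. The first such point on a chain from $x$ has the form $wx$, with $w$ reduced and of length between $\ell$ and $\ell+L$. Then \eqref{eq:good} gives $|F(wx)-F(x)|\geq\sqrt\ell/2>t$, a contradiction. Hence $A\subseteq B(x,L\ell)$.
\end{proof}

\subsection{A quasi-local projection}

Since $2^{\dim\Sp}$ divides $|\Omega|$, the set $\Omega$ carries $\dim\Sp$ independent uniformly distributed signs. Assign these functions to orthonormal bases of $\Sp_+$ and $\Sp_-$. This defines an isometry $V:\Sp\to\ell^2(\Omega)\otimes\C^2$ that takes $\Sp_+$ to the first copy of $\ell^2(\Omega)$ and $\Sp_-$ to the second. A combination of independent signs, with coefficient vector $s$, has fourth absolute moment at most $3|s|^4$. So the Cauchy--Schwarz inequality gives
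\begin{equation}\label{eq:spread}
V^*\chi_AV\le\sqrt3\,(|A|/|\Omega|)^{1/2}\qquad(A\subseteq\Omega).
\end{equation}
We also write $V$ for the induced isometry $\ell^2(\Lambda,\Sp)\to\ell^2(Y_N)\otimes\C^2$. Let $e=\operatorname{diag}(0,1)\in M_2(\C)$, so that $eV=V\beta_\infty$. Then
\begin{equation}\label{eq:pN}
p_N:=e+VT^\Lambda_NV^*=V\beta(\xi)V^*\oplus e(1-VV^*)
\end{equation}
is a projection. Its symbol is continuous, and hence a uniform limit of trigonometric polynomials. So $p_N\in M_2(C^*_u(Y_N))$.

\begin{lemma}\label{lem:ql}
$\lim_{S\to\infty}\sup_N\kappa_S(p_N)=0$.
\end{lemma}

\begin{proof}
Each $p_N$ is quasi-local, so it is enough to consider large $N$. Let $A,A'\subseteq Y_N$ be $d$-separated, where $2\le d\le N$. Let $\varrho(z)^2$ be the proportion of $\Omega\times\{z\}$ that lies in $A$, and define $\varrho'$ similarly from $A'$. The average in Lemma \ref{lem:random}(a) has propagation at most $d$. Therefore
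\[
\|\varrho K_\nu\varrho'\|=\|\chi_A(P\otimes K_\nu)\chi_{A'}\|\le Cd^{-1/6}.
\]
For $\theta>0$, put $E=\{\varrho\geq\theta\}$ and $E'=\{\varrho'\geq\theta\}$. Then $\|\chi_EK_\nu\chi_{E'}\|\le C\theta^{-2}d^{-1/6}$. On the other hand, \eqref{eq:spread} gives
\[
\|\chi_Ap_N\chi_{A'}\|\le\sqrt3\,\|\varrho^{1/2}T^\Lambda_N\varrho'^{\,1/2}\|\le\sqrt3\big(2\sqrt\theta+\|\chi_ET_N^\Lambda\chi_{E'}\|\big).
\]
Choose $\theta$ small, then $d$ large, and apply Corollary \ref{cor:lattice}.
\end{proof}

\begin{lemma}\label{lem:hole}
$\|(1-\chi_{X_N})(p_N-e)\|\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:spread} and Lemma \ref{lem:random}(b), the contribution of the points $(v,z)$ with $v$ not good tends to zero. It remains to estimate $\|\chi_Z\Pi_\Lambda\|$, where $Z=\{z\in\Lambda:|z|\le N^{3/4}\}$ and $\Pi_\Lambda$ is the projection on $\ell^2(\Lambda)$ whose symbol is the indicator function of the unit ball. The ball $B_r$ of radius $r$ in $\R^N$ has volume at most $(6\pi/N)^{N/2}r^N$. Hence
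\[
\|\chi_Z\Pi_\Lambda\|^2\le\operatorname{Tr}(\chi_Z\Pi_\Lambda)=\frac{|Z|\vol(B_1)}{(2\pi N)^N}\le\frac{\vol(B_{2N^{3/4}})\vol(B_1)}{(2\pi)^N}\le(6N^{-1/4})^N,
\]
which tends to zero.
\end{proof}

It follows that, for large $N$, functional calculus turns $\chi_{X_N}p_N\chi_{X_N}$ into a projection $p_N'$ on $\ell^2(X_N)\otimes\C^2$, and that
\begin{equation}\label{eq:close}
\big\|p_N-\big(p'_N\oplus(1-\chi_{X_N})e\big)\big\|\to0.
\end{equation}
By Lemma \ref{lem:ql}, $p'=\bigoplus_Np'_N$ is a projection in $M_2(C^*_{uq}(X))$.

\subsection{$K$-theory computations}

Identify $\Sp_-$ with $\Sp_+$ by a fixed unitary. For $y\in Y_N$, let $U_N(y)$ be the unitary
\[
c\big(z(y)/|z(y)|\big):\Sp_+\to\Sp_-,
\]
and put $U_N(y)=1$ if $z(y)=0$. We let $U_N$ act on a new tensor factor $\Sp_+$. By \eqref{eq:lip},
\begin{equation}\label{eq:U}
\|U_N(x)-U_N(y)\|\le4\sqrt N\,d(x,y)/|z(x)|
\end{equation}
whenever $z(x)$ and $z(y)$ are non-zero. The map $z$ is proper. So Corollary \ref{cor:higson}, applied to the matrix entries of $U_N$, shows that $U_N$ commutes with $C^*_q(X_N)$ modulo compact operators. We obtain a homomorphism
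\[
\ind_N:K_0(C^*_q(X_N))\to\Z,\qquad[p]\mapsto\operatorname{Index}(pU_Np+1-p).
\]
The same applies to $Y_N$.

The distance from $X_N$ to its complement in $X$ exceeds $N$. Hence compression to the sets $X_N$ defines a $*$-homomorphism
\[
C^*_q(X)\to\textstyle\prod_NC^*_q(X_N)\big/\bigoplus_NC^*_q(X_N).
\]
Lifting projections and applying the maps $\ind_N$ gives the homomorphism $\ind$ of Theorem \ref{thm:notonto}.

\begin{lemma}\label{lem:zero}
The map $\ind$ vanishes on the image of $K_0(C^*(X))$.
\end{lemma}

\begin{proof}
Let $T$ have propagation at most $r$, and let $T_{(N)}$ be its compression to $X_N$. Let $C_r$ bound the cardinalities of the $r$-balls in $X$. The commutator $[T_{(N)},U_N]$ has entries $T(x,y)\otimes(U_N(y)-U_N(x))$, and at most $C_r$ of these are non-zero in each row and column. Since $|z|>N^{3/4}$ on $X_N$, line \eqref{eq:U} gives
\[
\|[T_{(N)},U_N]\|\le4rC_r\|T\|N^{-1/4}.
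\]
So $\|[T_{(N)},U_N]\|\to0$ for every $T\in C^*(X)$. Now let $p$ be a projection over the unitisation of $C^*(X)$, and let $\tilde p_N$ be projections with $\|\tilde p_N-p_{(N)}\|\to0$. Then $\|[\tilde p_N,U_N]\|\to0$. Hence $\tilde p_NU_N\tilde p_N+1-\tilde p_N$ is invertible for large $N$, and has index zero.
\end{proof}

\begin{lemma}\label{lem:one}
For all large $N$, we have $\ind_N[p'_N]=\pm1$.
\end{lemma}

\begin{proof}
The projection $(1-\chi_{X_N})e$ commutes with $U_N$. So \eqref{eq:close} shows that $\ind_N[p'_N]=\ind_N[p_N]$ for large $N$. Since $U_N$ depends only on $z$, it commutes with $V$ and with $e(1-VV^*)$. By \eqref{eq:pN}, the index is therefore that of the compression of $U_N$ by the projection $\beta(\xi)$ on $\ell^2(\Lambda,\Sp)$.

Under the Fourier transform, multiplication by $c(z)$ becomes the Dirac operator on the torus $\R^N/2\pi N\Z^N$, and $U_N$ becomes its phase, up to a finite rank operator. So we are computing the index of that Dirac operator twisted by the bundle $\beta$. This bundle is the pull-back of the Bott bundle under a degree one map from the torus to $S^N$. By the Atiyah--Singer theorem \cite{AS}, the index is $\int\operatorname{ch}(\beta)=\pm1$.
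\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notonto}]
The space $X$ has bounded geometry, and it contains no weakly embedded expander by Proposition \ref{prop:noexp}. Lemma \ref{lem:zero} shows that $\ind$ vanishes on the image of $K_0(C^*(X))$, and so also on the image of $K_0(C^*_u(X))$. Lemma \ref{lem:one} shows that $\ind[p']\ne0$.

Finally, let $k_N\geq0$ be any integers, and let $1_{k_N}$ be a projection of rank $k_N$ on $\cH$. Then $\bigoplus_Np'_N\otimes1_{k_N}$ is a projection in $M_2(C^*_q(X))$, with index $(\pm k_N)_N$. These elements generate $\prod\Z/\bigoplus\Z$, so $\ind$ is surjective.
\end{proof}

\appendix

\section{Appendix: a lemma about random covers}\label{app}

We prove Lemma \ref{lem:random}. Fix $N$. Choose the $\pi_j$ uniformly at random and the $\omega_j(v)$ with law $\nu$, all independently. We let $|\Omega|\to\infty$ through multiples of $2^{\dim\Sp}$.

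\emph{Part (a).} Fix $d$ with $2\le d\le N$, and put $\mathsf A=\frac1{2d}\sum_{j\le d}(\pi_j+\pi_j^{-1})$. By Friedman's theorem \cite{Friedman}, with probability tending to one,
\[
\|\mathsf A-P\|\le\frac{\sqrt{2d-1}}{d}+o(1)\le\frac2{\sqrt d}.
\]
Take the Fourier transform in $\Lambda$. At frequency $\xi$, the operator to be estimated becomes $\hat\nu(\xi)(\mathsf A-P)+Z$, where
\[
Z=\tfrac12(Z_0+Z_0^*),\qquad Z_0=\frac1d\sum_{j\le d}\pi_jD_j,
\]
and $D_j$ is diagonal with entries $\exp(i\langle\xi,\omega_j(v)\rangle)-\hat\nu(\xi)$. These entries are independent, centred, and bounded by $2$. The whole expression is $4\sqrt N$-Lipschitz in $\xi$. So it suffices to bound $\|Z\|$ for $\xi$ in a finite $1/N$-net of the dual torus, and hence for a single $\xi$. We separate small and large coordinates, in the spirit of \cite{FKS}.

Condition on the permutations. For sign vectors $s,t\in\{\pm1\}^\Omega$, the real and imaginary parts of $\langle Z_0s,t\rangle$ are sums of $d|\Omega|$ independent centred terms, each bounded by $2/d$. By Hoeffding's inequality, each part exceeds $4|\Omega|/\sqrt d$ in absolute value with probability at most $2\exp(-2|\Omega|)$. There are $4^{|\Omega|}$ pairs $(s,t)$. So with probability tending to one, convexity gives
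\[
|\langle Zs,t\rangle|\le32|\Omega|/\sqrt d\qquad\text{for all complex }s,t\text{ with }\|s\|_\infty,\|t\|_\infty\le1.
\]

Write a unit vector as $x=x'+x''$, where $x'$ consists of the coordinates of modulus at most $d^{1/6}|\Omega|^{-1/2}$. Then $x''$ is supported on at most $d^{-1/3}|\Omega|$ points, so $\|P|x''|\|\le d^{-1/6}$. The entries of $Z$ are dominated in modulus by those of $2\mathsf A$. Therefore
\[
\|Zx''\|\le2\|\mathsf A|x''|\|\le4d^{-1/2}+2d^{-1/6}\le6d^{-1/6}.
\]
If $y=y'+y''$ is a second unit vector, split in the same way, then $|\langle Zx',y'\rangle|\le32d^{-1/6}$. Hence $\|Z\|\le44d^{-1/6}$. Thus (a) holds for all $d\le N$, with an absolute constant $C$, with probability tending to one.

\emph{Part (b).} Fix $v\in\Omega$. With probability tending to one as $|\Omega|\to\infty$, distinct reduced words of length at most $\ell_N$ in the $\pi_j^{\pm1}$ take $v$ to distinct points. In that case the displacement $z(wy)-z(y)$ along a reduced word of length $\ell$ is a sum of $\ell$ independent samples from the symmetric measure $\nu$.

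For fixed $\ell$, the law of large numbers shows that such a sum has length less than $\frac12\sqrt{\ell N}$ with probability tending to zero as $N\to\infty$. Let $\ell_N\to\infty$ so slowly that the sum $\epsilon_N$ of these probabilities, taken over all the words that occur in \eqref{eq:good}, tends to zero. For large $|\Omega|$, the expected proportion of points that are not good is at most $\epsilon_N+1/N$. By Markov's inequality, that proportion is at most $2\epsilon_N+2/N$ with probability at least $1/2$. So for large $|\Omega|$ this event and (a) occur together with positive probability. \qed

\end{document}
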